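\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\arabic*)}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\norm}{\mathcal N}
\newcommand{\Kb}{\overline K}
\newcommand{\kb}{\overline k}
\newcommand{\Iw}{I_K^{\mathrm w}}
\newcommand{\lege}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Tr}{Tr}
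\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of a root number formula in genus two]{A short proof of the root number formula for maximally ramified $5$-adic curves of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Melninkas characterized the curves of genus $2$ over a $5$-adic field whose inertia image is $C_5\rtimes C_8$, and computed their local root numbers. We give a short proof of the whole theorem from general properties of the reciprocity map and of $\epsilon$-factors. Over a tame extension the Galois representation is a sum of four characters. We find their wild part by varying the constant term of a Weierstrass equation, and the rest by a single point count.
\end{abstract}

\maketitle

\section*{Introduction}

The parity of the rank of an abelian variety over a number field is conjecturally determined by a product of local signs, the root numbers. For an abelian variety $A$ over a $p$-adic field $K$, the sign $w(A/K)=\pm1$ is $\epsilon/|\epsilon|$, where $\epsilon$ is the local constant \cite{Del73} attached to the Galois representation $\rho_\ell$ on $H^1(A_{\Kb},\Q_\ell)$, $\ell\neq p$. It is independent of the additive character and the measure used to define $\epsilon$, see \cite[\S11, \S12]{Roh94}.

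For elliptic curves these signs are known from the work of Rohrlich \cite{Roh96}, Kobayashi \cite{Kob02}, and T.~and V.~Dokchitser \cite{DD08}. In higher dimension Bisatt \cite{Bis19} treated tame ramification. The largest prime at which an abelian surface can be wildly ramified is $p=5$, and there Melninkas \cite{Mel21} settled the case of Jacobians with the largest inertia image. The purpose of this paper is to simplify the proof of that result.

\subsection{The setup and the theorem}\label{subs:setup}
Let $K/\Q_5$ be a finite extension with normalized valuation $v_K$ and residue field $k_K$. Let $C/K$ be a smooth, projective, geometrically connected curve of genus $2$. We write $\rho_\ell$, $a(C/K)$ and $w(C/K)$ for the representation, the Artin conductor and the root number of its Jacobian $J(C)$.

Every Weierstrass equation of $C$ has a discriminant $\Delta\in K^\times$, and a change of equation multiplies $\Delta$ by a square \cite[\S2]{Liu96}. For $Y^2=P(X)$ with $P$ a monic quintic, $\Delta=2^8\operatorname{disc}(P)$. In the groups $C_5\rtimes C_8$ and $F_5=C_5\rtimes C_4$ the second factor maps onto $\operatorname{Aut}(C_5)$. The Legendre symbol is written $\lege{\cdot}{k_K}$ and the quadratic Hilbert symbol $(\cdot,\cdot)_K$.

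\begin{thm}[Melninkas; Prop.~\ref{prop:equation}, Prop.~\ref{prop:inertia}, Thm.~\ref{thm:root} below]\label{thm:main}
Suppose that the image of inertia under $\rho_\ell$ is finite of order divisible by $5$. Then $C/K$ has an equation $Y^2=P(X)$, where $P$ is a monic irreducible quintic with integral coefficients whose constant term $a_6$ has valuation prime to $5$.

The image of inertia embeds in $C_5\rtimes C_8$, and each of the following conditions is equivalent to its being the whole group:
\begin{enumerate}
\item $v_K(\Delta)$ is odd for one, hence for every, discriminant $\Delta$ of $C/K$;
\item the image of inertia acting on $J(C)[2]$ is isomorphic to $F_5$;
\item $a(C/K)$ is odd.
\end{enumerate}
When they hold, we have, for every equation as above and every discriminant $\Delta$,
\[w(C/K)=(-1)^{[k_K:\F_5]+1}\cdot\lege{v_K(a_6)}{k_K}\cdot(\Delta,a_6)_K.\]
\end{thm}

\subsection{Earlier proofs}
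The proof in \cite{Mel21} relies on Liu's results on reduction types and conductors (among them \cite{Liu94}), on the classification of inertia groups \cite{SZ05}, on a description of the $4$-torsion field \cite{Yel15}, and on a formula from \cite{AS10}. It treats the two parities of $[k_K:\F_5]$ separately.

Independently, Bisatt \cite[Thm.~2.1]{Bis22} obtained a root number formula in genus $(p-1)/2$ for all odd $p$. His argument is shorter. It assumes that a suitable equation is given, and it takes the structure and the conductor of $\rho_\ell$ from Coppola \cite{Cop20}, who uses cluster pictures and the $4$-torsion field.

For the wild step both authors follow Kobayashi \cite{Kob02}. One starts from the explicit norm residue symbol of a ramified cyclic extension of degree $p$ \cite[XV, \S3]{Ser79}, which is expressed through a uniformizer, and then passes from the uniformizer to a root of $P$.

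\subsection{The present proof}
Let $H=K(d)$, where $d^4=-\Delta$. There are two main simplifications. First, for integral $t\in H$ the element $a_6+td$ is visibly a norm from the field generated by a root of $P+td$. This observation computes the wild part of $\rho_\ell$ over $H$ directly in terms of $a_6$ and $d$ (Prop.~\ref{prop:reciprocity}). It replaces both stages of the wild step, and it also gives the conductor.

Second, we scale $Y$ by $\sqrt d$ to get a smooth model. The four characters of $\rho_\ell$ over $H$ then have a closed formula on all of $H^\times$, whose tame factor is the Hilbert symbol $(d,\cdot)_H$ (Prop.~\ref{prop:characters}). The root number follows by substitution. We need no structure theory for the field of good reduction, no distinguished Frobenius lift, no determinant formula and no case distinction.

Several ideas are retained from earlier work. Inducing from $H$ and computing modulo roots of unity of $p$-power order is Kobayashi's plan, followed in \cite{Mel21,Bis22}. The cancellation of Gauss sums at the end is as in \cite{Bis22}. Up to the scaling of $Y$, the smooth model is that of \cite[Lemma~4.1]{Cop20}, and the eighth root of $-\Delta$ occurs in \cite{Liu94,Mel21}. Evaluating the reciprocity map on norms from fields fixed by Frobenius lifts is an idea that goes back to Dwork \cite{Dwo58} and Neukirch \cite[IV, \S5]{Neu99}.

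\subsection{Structure of the paper}
Section~\ref{sect:cft} contains the two computations on local fields that we need. Section~\ref{sect:curves} constructs the equation and the smooth model, and Section~\ref{sect:fiber} derives the formula for the characters. The criteria for maximal inertia are proved in Section~\ref{sect:inertia} and the root number formula in Section~\ref{sect:root}.

\section*{Notation and conventions}

All extensions of $K$ lie in a fixed algebraic closure $\Kb$, with residue field $\kb$. We put $\zeta=e^{2\pi i/5}$. For a finite extension $E/K$ we use the following symbols.

\begin{center}
\begin{tabular}{cl}
$v_E$ & the valuation of $\Kb$ with $v_E(E^\times)=\Z$;\\
$\Oc_E$, $\m_E$ & the valuation ring of $E$ and its maximal ideal;\\
$k_E$, $q_E$ & the residue field and its order;\\
$\tr$ & the trace $k_E\to\F_5$, and its composite with $\Oc_E\to k_E$;\\
$W_E\supset I_E\supset I_E^{\mathrm w}$ & the Weil, inertia and wild inertia groups.
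\end{tabular}
\end{center}

The residue of an integral $z\in\Kb$ is $\overline z$. We write $z\sim z'$ if $z/z'$ is a unit with residue $1$. For $z\in\Kb^\times$, the map $g\mapsto\overline{gz/z}$ is a continuous homomorphism $I_K\to\kb^\times$, and $\kb^\times$ has no $5$-torsion. Hence $\sigma z\sim z$ for all $\sigma\in\Iw$.

For $x,y\in\C^\times$ we write $x\approx y$ if $x/y$ is a positive real number times a root of unity of $5$-power order. Note that $-1\not\approx1$.

\section{Reciprocity and root numbers of characters}\label{sect:cft}

\subsection{Standard facts}
We regard characters of $W_E$ as characters of $E^\times$ through the reciprocity isomorphism $\theta_E:E^\times\to W_E^{\mathrm{ab}}$. Let $E'/E$ be finite. We use the following properties, see \cite[XIII, XIV]{Ser79} (where the inverse normalization of $\theta_E$ is used).
\begin{enumerate}[label=\upshape(R\arabic*)]
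\item $\theta_E(z)$ acts on $\kb$ as the $(-v_E(z))$-th power of the automorphism $x\mapsto x^{q_E}$.
\item The inclusion $W_{E'}\subset W_E$ sends $\theta_{E'}(z)$ to $\theta_E(\norm_{E'/E}z)$.
\item The character $g\mapsto g\sqrt d/\sqrt d$ of $W_E$ is $(d,\cdot)_E$. We have $(d,-d)_E=1$, and $(d,u)_E=\lege{\overline u}{k_E}^{v_E(d)}$ for $u\in\Oc_E^\times$. For $d'\in E'^\times$ and $z\in E^\times$ we have $(d',z)_{E'}=(\norm_{E'/E}d',z)_E$.
\end{enumerate}
The root numbers $w=\epsilon/|\epsilon|$ of complex representations of $W_E$, relative to a nontrivial additive character $\psi$ of $E$, have the following properties, see \cite[\S\S3--5]{Del73} or \cite[\S11, \S12]{Roh94}.
\begin{enumerate}[label=\upshape(W\arabic*)]
\item $w$ is multiplicative in direct sums, $w(\mathbf 1,\psi)=1$, and $w(\chi\oplus\chi^{-1},\psi)=\chi(-1)$ for every character $\chi$.
\item For a character $\chi$ of $W_{E'}$,
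\[w(\Ind_{W_{E'}}^{W_E}\chi,\psi)=w(\Ind_{W_{E'}}^{W_E}\mathbf 1,\psi)\cdot w(\chi,\psi\circ\Tr_{E'/E}).\]
\item Let $\psi$ have \emph{level $-1$}, that is, be trivial on $\m_E$ but not on $\Oc_E$. If $\chi$ is a character of conductor $m+1\geq1$, then $w(\chi,\psi)$ is a positive multiple of $\int_{v_E(x)=-m}\chi(x)^{-1}\psi(x)\,\mathrm dx$.
\end{enumerate}

The next lemma is a weak form of the classical Lamprecht--Tate formula.

\begin{lem}\label{lem:even}
Let $\psi$ have level $-1$, let $m>0$ be odd, and let $c\in E$ have valuation $-m$. If a character $\chi$ of $E^\times$ satisfies $\chi(1+y)=\psi(cy)$ for all $y\in\m_E^m$, then $w(\chi,\psi)\approx\chi(c)^{-1}$.
\end{lem}

\begin{proof}
The conductor of $\chi$ is $m+1=:2r$. Thus $y\mapsto\chi(1+y)$ is additive on $\m_E^r$, and equals $\psi(c'y)$ there for some $c'\in E$. Restricting to $\m_E^m$ shows that $c'\sim c$. For $y\in\m_E^r$, the integrand of (W3) at $x(1+y)$ is $\chi(x)^{-1}\psi(x)\psi((x-c')y)$. Its integral over the coset $x(1+\m_E^r)$ vanishes unless $v_E(x-c')\geq1-r$, that is, unless the coset contains $c'$. So $w(\chi,\psi)\approx\chi(c')^{-1}\psi(c')$. Both $\psi(c')$ and $\chi(c'/c)$ are roots of unity of $5$-power order.
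\end{proof}

\begin{prop}\label{prop:reciprocity}
Let $H/K$ be finite, and let $P\in H[X]$ be a monic quintic whose constant term $a_6$ has valuation $v_H(a_6)$ prime to $5$. Let $\alpha$ be a root of $P$. Suppose that $\delta\in\Kb^\times$ and $d\in H^\times$ are such that $v_H(\delta)>v_H(\alpha)$ and that $P(\alpha+\delta x)/d$ has integral coefficients and reduces to $x^5-x$. Then
\begin{equation}\label{eq:b}
b(g):=\overline{(g\alpha-\alpha)/\delta}
\end{equation}
defines a homomorphism $b:W_H\to\F_5$. As a homomorphism on $H^\times$, it satisfies
\[b(a_6+td)=-v_H(a_6)\tr(t)\qquad\text{for all }t\in\Oc_H.\]
\end{prop}

\begin{proof}
By hypothesis, every root of $P+td$ has the form
\[\beta=\alpha+\delta z,\qquad\text{with $z$ integral and }\ \overline z^{\,5}-\overline z=-\overline t.\]
In particular $v_H(\beta)=v_H(\alpha)$. Taking $t=0$, we see that $v_H(\alpha)=v_H(a_6)/5$ and that $b$ takes values in $\F_5$. Comparing leading coefficients gives $\delta^5\sim d$. For $g\in W_H$ it follows that $(g\delta)^5\sim\delta^5$, so $g\delta\sim\delta$, and therefore
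\begin{equation}\label{eq:translate}
\overline{(g\beta-\alpha)/\delta}=g(\overline z)+b(g).
\end{equation}
For $t=0$ and $\beta=h\alpha$ this reads $b(gh)=b(h)+b(g)$.

Now let $t$ be arbitrary and put $E=H(\beta)$. Since $v_H(\beta)=v_H(a_6)/5\notin\Z$, the extension $E/H$ is totally ramified of degree $5$. Hence
\[v_E(-\beta)=v_H(a_6)\qquad\text{and}\qquad\norm_{E/H}(-\beta)=a_6+td.\]
Let $g\in W_E$ represent $\theta_E(-\beta)$, so that $b(g)=b(a_6+td)$ by (R2). As $g$ fixes $\beta$, equation \eqref{eq:translate} gives $b(g)=\overline z-g(\overline z)$. Iterating $\overline z^{\,5}=\overline z-\overline t$ gives $\overline z^{\,q_H}=\overline z-\tr(t)$. Since $q_E=q_H$, property (R1) now yields $g(\overline z)=\overline z+v_H(a_6)\tr(t)$.
\end{proof}

\section{Equations of wildly ramified curves}\label{sect:curves}

From now on $\rho_\ell(I_K)$ is finite of order divisible by $5$, so $\rho_\ell(\Iw)$ is nontrivial. Recall that $C$ is a double cover of $\mathbb P^1_K$ ramified at the six Weierstrass points. The Galois module $J(C)[2]$ is the group of subsets of even size of these points, modulo complements \cite[IIIa, \S2]{Mum84}.

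\begin{prop}\label{prop:equation}
The image of $\Iw$ in the permutation group of the Weierstrass points is generated by a $5$-cycle. The curve $C/K$ has an equation $Y^2=P(X)$, where $P\in\Oc_K[X]$ is a monic irreducible quintic and $5\nmid v_K(P(0))$.
\end{prop}

\begin{proof}
When the inertia image is finite, the kernel of $\rho_\ell|_{I_K}$ is the same for all $\ell\neq5$ \cite[Thm.~2]{ST68}. So $\rho_2(\Iw)$ is a nontrivial $5$-group. The kernel of $\GL_4(\Z_2)\to\GL_4(\F_2)$ is a pro-$2$ group, hence $\Iw$ acts nontrivially on $J(C)[2]$. Its image in $S_6$ is then a nontrivial $5$-group, and is generated by a $5$-cycle.

As $\Iw$ is normal in $\Gal(\Kb/K)$, the unique Weierstrass point that it fixes is $K$-rational. Placing this point at infinity gives an equation $Y^2=P(X)$ of degree $5$. If $c$ is the leading coefficient of $P$, we replace $P$ by the monic polynomial $c^4P(X/c)$. Inertia permutes the roots transitively, so $P$ is irreducible, and a root $\alpha$ generates a totally ramified extension of degree $5$.

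Since $K$ is complete and $\alpha\notin K$, we may choose $t\in K$ with $v_K(\alpha-t)\in\frac15\Z$ maximal. If this value were an integer, we could find $t'\in K$ with $\alpha-t\sim t'$, because $K(\alpha)$ has residue field $k_K$. Then $t+t'$ would be closer to $\alpha$ than $t$. So, after translating $X$ by $t$, the integer $v_K(P(0))=5v_K(\alpha)$ is prime to $5$. Finally, replacing $P$ by $\lambda^{10}P(X/\lambda^2)$ with $\lambda\in K^\times$ of large valuation makes the coefficients integral and preserves $v_K(P(0))$ modulo $5$.
\end{proof}

\subsection{Choice of coordinates}\label{subs:coordinates}
We fix any equation as in Prop.~\ref{prop:equation}, with constant term $a_6$. By \ref{subs:setup}, it suffices to prove Thm.~\ref{thm:main} for the discriminant $\Delta$ of this equation. Choose a root $\alpha$ of $P$ and an element $\sigma\in\Iw$ that permutes the five roots cyclically. Put $\alpha_i=\sigma^i\alpha$ for $0\leq i\leq4$, and $\delta=\sigma\alpha-\alpha$. Since $\sigma\alpha\sim\alpha$, we have $v_K(\delta)>v_K(\alpha)$.

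\begin{prop}\label{prop:model}
We have $\overline{(\alpha_i-\alpha)/\delta}=i$. There is a fourth root $d$ of $-\Delta$ with $d\sim\delta^5$. The polynomial $P(\alpha+\delta x)/d$ has integral coefficients and reduces to $x^5-x$.
\end{prop}

\begin{proof}
The first claim follows from $\alpha_i-\alpha=\sum_{j=0}^{i-1}\sigma^j\delta$ and $\sigma^j\delta\sim\delta$. It implies
\[\Delta=2^8\prod_{i<j}(\alpha_j-\alpha_i)^2\sim2^8\cdot288^2\cdot\delta^{20}\sim-\delta^{20}.\]
So one of the four fourth roots $d$ of $-\Delta$ satisfies $d\sim\delta^5$. Then
\[\frac{P(\alpha+\delta x)}{d}=\frac{\delta^5}{d}\prod_{i=0}^4\Bigl(x-\frac{\alpha_i-\alpha}{\delta}\Bigr)\]
reduces to $\prod_{i\in\F_5}(x-i)=x^5-x$.
\end{proof}

We put
\begin{equation}\label{eq:H}
H=K(d),\qquad m=v_H(d/a_6)=5v_H(\delta/\alpha)>0.
\end{equation}
The extension $H/K$ is tame, and the hypotheses of Prop.~\ref{prop:reciprocity} are satisfied.

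\section{The special fiber and its Galois action}\label{sect:fiber}

Let $D/\kb$ be the smooth projective curve $y^2=x^5-x$, of genus $2$. We fix an embedding $\Q_\ell\subset\C$, and put $V=H^1(D,\Q_\ell)\otimes\C$ and $\rho=\rho_\ell|_{W_K}\otimes\C$. Since the inertia image is finite, $w(C/K)$ and $a(C/K)$ are the root number and the conductor of $\rho$.

\subsection{A point count}
Let $q=q_H$. The morphisms
\[\tau_u(x,y)=(x+u,y)\quad(u\in\F_5),\qquad\Fr(x,y)=(x^q,y^q)\]
of $D$ commute, and the hyperelliptic involution acts on $V$ as $-1$. For $j\in\F_5$, let $V_j\subset V$ be the subspace on which every $\tau_u^*$ acts as $\zeta^{ju}$, and let
\[G_j=\sum_{y\in k_H}\zeta^{j\tr(y^2)}.\]
Then $G_0=q$. For $j\neq0$ this is the quadratic Gauss sum $\sum_{x\in k_H^\times}\lege{x}{k_H}\zeta^{j\tr(x)}$, and $G_j^2=\lege{-1}{k_H}q=q$. The following computation is classical.

\begin{lem}\label{lem:count}
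The space $V$ is the direct sum of the four lines $V_1,\dots,V_4$, and $\Fr^*$ acts on $V_j$ as $-G_j$.
\end{lem}

\begin{proof}
If $(x,y)\in D$ and $y\in k_H$, then $x^q-x=\tr(y^2)$. So $\tau_u\circ\Fr$ fixes exactly the point at infinity and the five points above each $y\in k_H$ with $u+\tr(y^2)=0$. That makes $1+\sum_{j\in\F_5}\zeta^{ju}G_j$ fixed points. They are simple, since the differential of $\Fr$ vanishes. The Lefschetz formula gives
\[\sum_{j\in\F_5}\zeta^{ju}\Tr(\Fr^*|V_j)=-\sum_{j\neq0}\zeta^{ju}G_j\qquad\text{for all }u\in\F_5.\]
Hence $\Tr(\Fr^*|V_j)=-G_j\neq0$ for $j\neq0$. These four subspaces are therefore nonzero, and $\dim V=4$.
\end{proof}

\subsection{Reduction of the Galois action}
Fix a square root $\sqrt d$. By Prop.~\ref{prop:model}, the coordinates
\[x=(X-\alpha)/\delta,\qquad y=Y/\sqrt d\]
define a smooth proper model of $C$ over the integers of a finite extension of $K$, with geometric special fiber $D$. The reduction map $\red:C(\Kb)\to D(\kb)$ is surjective, and it sends the points with nonintegral $x$ to infinity. Applied to divisors, it identifies the $\ell$-adic Tate modules of $J(C)$ and $J(D)$, as is always the case for good reduction \cite[\S1]{ST68}.

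For $g\in W_K$, define $b(g)\in\F_5$ by \eqref{eq:b}, and let $s(g)\in\kb$ be the residue of the eighth root of unity $g\sqrt d/\sqrt d$. Since $\delta^5\sim d$, the residue of $g\delta/\delta$ has fifth power $s(g)^2\in\F_5^\times$, so it equals $s(g)^2$. For an affine point $Q\in C(\Kb)$ we have
\[x(gQ)=\frac{g\delta}{\delta}\,g(x(Q))+\frac{g\alpha-\alpha}{\delta},\qquad y(gQ)=\frac{g\sqrt d}{\sqrt d}\,g(y(Q)).\]
Suppose that $g$ acts on $\kb$ as $x\mapsto x^{q^r}$ for an integer $r\geq0$. Then $\red\circ\,g=\widetilde g\circ\red$, where $\widetilde g:D\to D$ is the morphism
\begin{equation}\label{eq:action}
\widetilde g(x,y)=\bigl(s(g)^2x^{q^r}+b(g),\ s(g)\,y^{q^r}\bigr).
\end{equation}
So $g$ acts on the Tate module as $\widetilde g_*$. Passing to duals, we identify the space of $\rho$ with $V$ in such a way that
\begin{equation}\label{eq:dual}
\rho(g^{-1})=\widetilde g^{\,*}.
\end{equation}
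This is an instance of the general recipe of \cite{DDM21}.

\begin{prop}\label{prop:characters}
For $j\in\F_5^\times$, the group $W_H$ acts on the line $V_j$ by the character
\begin{equation}\label{eq:chi}
\chi_j(z)=\zeta^{-jb(z)}\cdot(d,z)_H\cdot(-G_j)^{v_H(z)}\qquad(z\in H^\times).
\end{equation}
Moreover,
\begin{equation}\label{eq:wild}
\chi_j(1+td/a_6)=\zeta^{jv_H(a_6)\tr(t)}\qquad(t\in\Oc_H).
\end{equation}
In particular, $\chi_j$ has conductor $m+1$.
\end{prop}

\begin{proof}
Let $r=v_H(z)\geq0$, and let $g\in W_H$ be such that $g^{-1}$ represents $\theta_H(z)$. Then $g$ acts on $\kb$ as $x\mapsto x^{q^r}$, and we have $b(g)=-b(z)$ and $s(g)=(d,z)_H=\pm1$. By \eqref{eq:action}, $\widetilde g$ is $\tau_{b(g)}\circ\Fr^r$, composed with the hyperelliptic involution if $s(g)=-1$. By \eqref{eq:dual} and Lemma~\ref{lem:count}, $\rho(g^{-1})$ acts on $V_j$ by the right side of \eqref{eq:chi}. Such elements generate $W_H$, which proves \eqref{eq:chi}.

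The element $1+td/a_6=(a_6+td)/a_6$ is a principal unit, hence a square. So \eqref{eq:wild} follows from \eqref{eq:chi} and Prop.~\ref{prop:reciprocity}, applied to $t$ and to $0$. As $5\nmid v_H(a_6)$, it shows that $\chi_j$ is trivial on $1+\m_H^{m+1}$ but not on $1+\m_H^m$.
\end{proof}

\section{Criteria for maximal inertia}\label{sect:inertia}

The equivalences in Thm.~\ref{thm:main} are immediate from the following description.

\begin{prop}\label{prop:inertia}
For the equation fixed in \ref{subs:coordinates} the following hold:
\begin{enumerate}
\item $\rho_\ell(I_K)$ is isomorphic to a subgroup of $C_5\rtimes C_8$ of index $\gcd(8,v_K(\Delta))$;
\item the image of $I_K$ acting on $J(C)[2]$ is isomorphic to a subgroup of $F_5$ of index $\gcd(4,v_K(\Delta))$;
\item $a(C/K)=v_K(\Delta)-4v_K(a_6)+4$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The automorphisms $(x,y)\mapsto(\xi^2x+u,\xi y)$ of $D$, with $\xi^8=1$ and $u\in\F_5$, form a group $\mathcal A\simeq C_5\rtimes C_8$. Pullback by such an automorphism carries $V_j$ to $V_{\xi^2j}$, and for $\xi=\pm1$ it acts on $V_1$ as $\pm\zeta^u$. So $\mathcal A$ acts faithfully on $V$. By \eqref{eq:dual}, $\rho(I_K)$ is isomorphic to the image of the homomorphism $I_K\to\mathcal A$, $g\mapsto\widetilde g$.

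This image contains $\widetilde\sigma=\tau_1$, so it equals $\F_5\rtimes s(I_K)$. The restriction $s|_{I_K}$ is the reduction of the Kummer character of $\sqrt d$, an eighth root of $-\Delta$. The units of the maximal unramified extension of $K$ are eighth powers, so this character has order $8/\gcd(8,v_K(\Delta))$.

(2) The permutations of the roots of $P$ act faithfully on the subsets of two roots, hence on $J(C)[2]$. The point $(\alpha_i,0)$ reduces to $(i,0)$, so $g\in I_K$ permutes the roots by $i\mapsto s(g)^2i+b(g)$. The image is therefore $\F_5\rtimes s(I_K)^2\subset\F_5\rtimes\F_5^\times=F_5$, which has the stated index.

(3) By Prop.~\ref{prop:characters}, $\rho$ has no inertia invariants and $\rho|_{W_H}$ has Swan conductor $4m$. Restriction to a tame extension multiplies the Swan conductor by the ramification index. Hence $a(C/K)=4+4m/e(H/K)=4+4v_K(d/a_6)$.
\end{proof}

\section{The root number}\label{sect:root}

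\begin{thm}\label{thm:root}
Suppose that $v_K(\Delta)$ is odd. With $f=[k_K:\F_5]$ and $n=v_K(a_6)$, we have
\[w(C/K)=(-1)^{f+1}\cdot\lege{n}{k_K}\cdot(\Delta,a_6)_K.\]
\end{thm}

\begin{proof}
The field $K$ contains the fourth roots of unity, and $d^4=-\Delta$ has odd valuation. So $H/K$ is cyclic and totally ramified of degree $4$, $\norm_{H/K}(d)=\Delta$, and $m=v_K(\Delta)-4n$ is odd. By the proof of Prop.~\ref{prop:inertia}.(1), $I_K$ permutes the four lines $V_j$ transitively. The natural map $\Ind_{W_H}^{W_K}\chi_1\to\rho$ is thus onto, and it is an isomorphism because both sides have dimension $4$.

Extend the character $t\mapsto\zeta^{\tr(t)}$ of $\Oc_K$ to an additive character $\psi$ of $K$, and put $\psi_H=\psi\circ\Tr_{H/K}$. Then $\psi_H(t)=\zeta^{4\tr(t)}$ for $t\in\Oc_H$, so both characters have level $-1$. We compute the two factors in (W2).

Let $\eta$ be a faithful character of $\Gal(H/K)$, so that $\Ind_{W_H}^{W_K}\mathbf 1=\mathbf 1\oplus\eta\oplus\eta^{-1}\oplus\eta^2$. On $\Oc_K^\times$ it is given by a character of $k_K^\times$ of order $4$, whose square is the Legendre symbol. Hence $\eta(-1)=\eta(4)=\lege{2}{k_K}=(-1)^f$, and $w(\eta^2,\psi)\approx G_1$ by (W3). By (W1),
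\begin{equation}\label{eq:first}
w(\Ind_{W_H}^{W_K}\mathbf 1,\psi)\approx(-1)^fG_1.
\end{equation}

Put $c=na_6/d$, so that $v_H(c)=-m$. Since $v_H(a_6)=4n$, formula \eqref{eq:wild} says that $\chi_1(1+y)=\psi_H(cy)$ for all $y\in\m_H^m$. Lemma~\ref{lem:even} and \eqref{eq:chi} give
\begin{equation}\label{eq:second}
w(\chi_1,\psi_H)\approx\chi_1(c)^{-1}\approx(d,c)_H\cdot(-G_1)^m.
\end{equation}
As $-1$ is a square, $(d,d)_H=(d,-d)_H=1$. Therefore, by (R3),
\[(d,c)_H=(d,na_6)_H=(\Delta,na_6)_K=\lege{n}{k_K}\cdot(\Delta,a_6)_K.\]
Finally, $G_1\cdot(-G_1)^m=-q^{(m+1)/2}\approx-1$ because $m$ is odd. Multiplying \eqref{eq:first} and \eqref{eq:second} proves the formula up to $\approx$. Its two sides are signs, so they are equal.
\end{proof}

This completes the proof of Thm.~\ref{thm:main}.

\subsection{An example}
Let $C/\Q_5$ be the curve $Y^2=X^5+5^nu$, where $u\in\Z_5^\times$ and $n>0$ is prime to $5$. Wild inertia permutes the roots transitively. The computation in Prop.~\ref{prop:model} uses only this fact, so $C$ has potentially good reduction and Thm.~\ref{thm:main} applies. The discriminant $\Delta=2^8\,5^{5+4n}u^4$ has odd valuation. Hence the inertia image is $C_5\rtimes C_8$, the conductor is $a(C/\Q_5)=9$, and
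\[w(C/\Q_5)=\lege{n}{\F_5}\cdot(5,5^nu)_{\Q_5}=\lege{n\overline u}{\F_5}.\]

\end{document}
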